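\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sD}{{\mathbb D}}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\proof}{\noindent{\bf Proof.} }

\begin{document}
\title{The Fredholm theory of Toeplitz plus Hankel operators on $l^p$ beyond piecewise continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Toeplitz plus Hankel operator with invertible Laurent part is Fredholm on $l^p$ if and only if it is Fredholm on the Hardy space $H^q$, $1/p+1/q=1$, and that its defect numbers on the two spaces then agree. The generating functions may be matrix-valued. They range over an algebra which contains the piecewise continuous multipliers, all Marcinkiewicz multipliers, and all functions which are multipliers for every Muckenhoupt weight. Some restriction is necessary: for $p\neq2$ there is a continuous positive function whose logarithm is a multiplier on $l^p$ and whose Toeplitz operator is not Fredholm there.
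\end{abstract}

\noindent{\bf Keywords:} Toeplitz plus Hankel operators, Fredholm index, Fourier multipliers \\
{\bf 2020 AMS-MSC:} Primary: 47B35, secondary: 42A45, 47A53, 47A68

\section{Introduction}
Let $1<p<\infty$ and $1/p+1/q=1$. We identify a sequence $(x_n)_{n\in\sZ}$ with the series $x(t)=\sum x_nt^n$ on the unit circle $\sT$. The norm of $l^p(\sZ)$ is written $\|x\|_p$, and that of $L^p=L^p(\sT)$ is written $\|x\|_{L^p}$. The sequences which vanish for $n<0$ form the subspaces $l^p$ and $H^p$, whose elements are analytic functions on the unit disk $\sD$. The projection $P$ deletes the entries with $n<0$, $Q:=I-P$, and $P_n$ keeps the entries $0,\ldots,n-1$. The pairing $\langle x,y\rangle:=\sum x_ny_n$ identifies the duals of $l^p$ and $H^q$ with $l^q$ and $H^p$. By the Hausdorff--Young inequality, one of the spaces $l^p$, $H^q$ is densely embedded in the other. The subscripts $N$ and $N\times N$ indicate vectors and matrices.

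For $a\in L^\infty$, the Laurent operator $L(a)$ is the multiplication $x\mapsto ax$. The functions for which it is bounded on $l^p(\sZ)$ form the Banach algebra $M^p$ of multipliers, normed by $\|a\|_{M_p}:=\|L(a)\|$. One has $M^p=M^q\subseteq L^\infty$, and Stechkin's inequality $\|a\|_{M_p}\le c_p(\|a\|_{L^\infty}+{\rm Var}(a))$ holds. The closure of the piecewise constant functions in $M^p$ is $PC_p$. For $a\in M^p$, the Toeplitz and Hankel matrices
\[
T(a):=(a_{j-k})_{j,k\ge0},\qquad H(a):=(a_{j+k+1})_{j,k\ge0}
\]
are bounded on $l^p$ and on $H^q$, with norms at most $C\|a\|_{M_p}$. With $\tilde a(t):=a(1/t)$ they satisfy
\begin{equation}\label{e1}
T(ab)=T(a)T(b)+H(a)H(\tilde b),\qquad H(ab)=T(a)H(b)+H(a)T(\tilde b).
\end{equation}
All this can be found in \cite{BS}. Our subject is the Fredholm property and the index of $T(a)+H(b)$ on $l^p$ when $a$ and $b$ need not have one-sided limits.

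On $H^q$, the work of Simonenko \cite{Sim} and of Hunt, Muckenhoupt and Wheeden \cite{HMW} gives a Fredholm criterion for $T(a)$ which is valid for every bounded $a$. Factorization methods for Toeplitz plus Hankel operators on these spaces were developed in \cite{BaE,Ehr}.

On $l^p$ the known criteria are tied to much smaller classes. The main one is $PC_p$, where the theory of Toeplitz operators is due to Gohberg, Krupnik and Duduchava; see \cite{BS}, which also treats sums of continuous and analytic multipliers, and see \cite{BSe} for weighted spaces. Roch and Silbermann \cite{RS} found the Fredholm symbol and the index for the closed algebra generated by the Toeplitz and Hankel operators with generating functions in $PC_p$. Later invertibility results are surveyed in \cite{DS}, and slowly oscillating generating functions are studied in \cite{KL} for the related Wiener--Hopf operators. We know of no criterion on $l^p$ which covers the functions in the multiplier theorems of Mikhlin and Marcinkiewicz.

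For piecewise continuous functions, the circular arcs in the symbol on $l^p$ are those which occur on $H^q$. This is usually observed after both symbols have been computed. We show that it is an instance of a principle which needs no symbol calculus. For generating functions in a large algebra $RQC_p$, the Fredholm property, the kernel and the cokernel pass between $l^p$ and $H^q$ (Theorem \ref{t1}). Section \ref{s3} shows that this algebra contains the classical multiplier classes, and Section \ref{s4} derives criteria and index formulas. In Section \ref{s5} we prove that the principle fails for arbitrary multipliers, even for continuous positive ones.

Several ideas are borrowed. Estimating an inverse by conjugation with weights is the Combes--Thomas method. Decay off the diagonal as a source of spectral invariance goes back to Jaffard \cite{Jaf}, among others. Our thin sets are a multiscale form of $\Lambda(p)$ sets, and the passage to level sets parallels Hare's treatment of $L^p$-improving measures \cite{Har}. Section \ref{s5} is in the tradition of the examples of Fig\`a-Talamanca and Gaudry \cite{FG} and Zafran \cite{Zaf}, and it uses a sharp function argument of the kind found in \cite{See}.

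\section{The Fredholm property}\label{s2}
Put $(\Delta_ha)(t):=a(te^{ih})-a(t)$. Let $R$ be the set of all $a\in L^\infty$ such that, for every $s\in(1,2)$, there is a constant $C_s$ with
\begin{equation}\label{e2}
\|(\Delta_ha)\,x\|_{L^2}\le C_s|h|^{1/s-1/2}\|x\|_s
\end{equation}
for all real $h$ and all trigonometric polynomials $x$. The exponent is the one produced by a single jump. Let $QC_p$ be the set of all $a\in M^p$ for which $H(a)$ and $H(\tilde a)$ are compact on $l^p$. Both sets are unital algebras which are invariant under $a\mapsto\tilde a$. We denote by $RQC_p$ the smallest closed subalgebra of $M^p$ containing $R\cap M^p$ and $QC_p$.

\begin{theo}\label{t1}
Let $a,b\in(RQC_p)_{N\times N}$ and $A:=T(a)+H(b)$.

\noindent $(a)$ The operator $A$ is Fredholm on $l^p_N$ if and only if $a$ is invertible in $M^p_{N\times N}$ and $A$ is Fredholm on $H^q_N$.

\noindent $(b)$ In that case $A$ has the same kernel on $l^p_N$ and $H^q_N$, and the transposed operator has the same kernel on $l^q_N$ and $H^p_N$. In particular, the two indices agree, and $A$ is invertible on both spaces or on neither.
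\end{theo}
We note one consequence before turning to the proof.

\begin{coro}\label{c2}
Let $A:=\sum_{j}\prod_{l}(T(a_{jl})+H(b_{jl}))$ be a finite sum of finite products with $a_{jl},b_{jl}\in RQC_p$. Then $A$ is Fredholm on $l^p$ if and only if $\sum_j\prod_la_{jl}$ is invertible in $M^p$ and $A$ is Fredholm on $H^q$. The defect numbers on the two spaces then agree.
\end{coro}
\proof We use the linear extension of Gohberg and Krupnik; see \cite[Section 3]{RS}. In any ring with identity $e$, it assigns to a sum of products $c=\sum\prod c_{jl}$ a square matrix with entries among $0$, $\pm e$ and the $c_{jl}$, which equals ${\rm diag}(e,\ldots,e,c)$ up to invertible factors on both sides. The extension of $A$ has the form $T(a)+H(b)$, where $a$ is the extension of $\sum\prod a_{jl}$. Now apply Theorem \ref{t1}. \qed

The proof of Theorem \ref{t1} occupies the rest of this section. The letter $X$ stands for either of the spaces $l^p_N$ and $H^q_N$. A {\em finite matrix} is an operator $F$ with $F=P_nFP_n$ for some $n$. Since $P_n$ and its transpose tend strongly to the identity, $P_nKP_n\to K$ in norm for every compact $K$ on $X$.

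\step{Step 1: The Laurent part.} Let $\hat X$ be $l^p(\sZ)_N$ or $L^q_N$, according to the choice of $X$. Suppose that $A$ is Fredholm on $X$. Then $\|y\|\le C\|Ay\|+\|Ky\|$ for all $y\in X$, with a compact operator $K$. Insert $y=t^nx$, where $x$ is a trigonometric polynomial and $n\to\infty$. Then $Ky\to0$ and $\|T(a)y\|\le C\|L(a)x\|$. Also $H(b)y\to0$, because the columns of $H(b)$ are shifted tails of the Fourier series of $b$, which converges in $\hat X$.

Hence $L(a)$ is bounded below on $\hat X$. The same argument applies to the transposed operator, so $L(a)$ is invertible. Its inverse commutes with the shift. Thus $a^{-1}\in M^p_{N\times N}$ if $X=l^p_N$, and $a^{-1}\in L^\infty_{N\times N}$ if $X=H^q_N$.

\step{Step 2: Decay of the inverse.} For $z,w\in\sD$ put
\[
\eps_z:=1-|z|,\qquad k_w:=(w^n)_{n\ge0},\qquad \varrho(z,w):=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar zw|^2}.
\]
The spaces $l^p$ and $H^q$ share the estimates
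\begin{equation}\label{e3}
\|k_w\|\le C\eps_w^{-1/p},\qquad |x(z)|\le C\eps_z^{-1/q}\|x\|.
\end{equation}
If $A$ is invertible on $X$, define the $N\times N$ matrix $g(z,w)$ by
\[
g(z,w)\xi:=\eps_z^{1/q}\eps_w^{1/p}\,\big(A^{-1}(k_w\xi)\big)(z),\qquad\xi\in\sC^N.
\]
It is bounded by (\ref{e3}). The next lemma, which holds for arbitrary multipliers, shows that it decays.

\begin{lemma}\label{l3}
Let $a,b\in M^p_{N\times N}$, let $F$ be a finite matrix, and suppose that $A=T(a)+H(b)+F$ is invertible on $X$. Then there are $C$ and $\sigma\in(0,1)$ such that
\[
|g(z,w)|\le C\big(\varrho(z,w)^\sigma+\varrho(z,\bar w)^\sigma\big),\qquad z,w\in\sD.
\]
\end{lemma}
\proof For $\zeta\in\sD$ and $\gamma\in[-1,1]$ let $\varphi(z):=((1-\zeta z)(1-\bar\zeta z))^\gamma$, with $\varphi(0)=1$. The operators $T(\varphi)$ and $T(1/\tilde\varphi)$ are invertible, and $H(\tilde\varphi)=H(1/\tilde\varphi)=0$. So (\ref{e1}) gives
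\[
A_\varphi:=T(1/\tilde\varphi)\,A\,T(\varphi)=T(a\varphi/\tilde\varphi)+H(b)+T(1/\tilde\varphi)FT(\varphi).
\]
On $\sT$ we have $\varphi/\tilde\varphi=e^{2i\gamma\psi}$, where $\psi(t)=\arg(1-\zeta t)+\arg(1-\bar\zeta t)$ satisfies $|\psi|\le\pi$ and ${\rm Var}(\psi)\le4\pi$. By Stechkin's inequality, $\|\varphi/\tilde\varphi-1\|_{M_p}\le C|\gamma|$. The term with $F$ involves only a fixed number of Taylor coefficients of $\varphi^{\pm1}$, and these differ from those of $1$ by $O(|\gamma|)$. Therefore $\|A_\varphi-A\|\le C|\gamma|$, uniformly in $\zeta$. Fix $\delta\in(0,1)$ so small that $\|A_\varphi^{-1}\|\le2\|A^{-1}\|$ for $\gamma=\pm\delta$ and all $\zeta$.

We have $A^{-1}=T(\varphi)A_\varphi^{-1}T(1/\tilde\varphi)$. Moreover, $T(1/\tilde\varphi)k_w=k_w/\varphi(w)$ and $(T(\varphi)x)(z)=\varphi(z)x(z)$. By (\ref{e3}),
\[
|g(z,w)|\le C\,|\varphi(z)/\varphi(w)|.
\]
Use this with $(\zeta,\gamma)=(z,\delta)$ and with $(\zeta,\gamma)=(w,-\delta)$, and multiply:
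\[
|g(z,w)|^2\le C\left(\varrho(z,w)\,\frac{|1-z^2|\,|1-w^2|}{|1-zw|^2}\right)^\delta.
\]
The right-hand side does not change when $w$ is replaced by $\bar w$. So it suffices to bound it by $C\varrho(z,w)^\delta$ when $|1-\bar zw|\le|1-zw|$. In that case $|z-w|\le|1-\bar zw|$ shows that $|1-z^2|$ and $|1-w^2|$ are at most $2|1-zw|$. The lemma follows with $\sigma=\delta/2$. \qed

\step{Step 3: Thin sets.} Write $z=(1-\eps)t$ with $t\in\sT$, and $f_\eps(t):=f((1-\eps)t)$ for a function $f$ on $\sD$. Put $dm:=\eps^{-2}|dt|\,d\eps$. For $1<u,v<\infty$ let $Z_{u,v}$ be the space with norm
\[
\|f\|_{u,v}:=\left(\int_0^1\left(\int_\sT|f_\eps(t)|^v\,\frac{|dt|}{\eps}\right)^{u/v}\frac{d\eps}{\eps}\right)^{1/u}.
\]
Its dual with respect to $dm$ is the space with the conjugate exponents. Let $Z_{u,v}(\Lambda)$ be the subspace of functions vanishing outside $\Lambda\subseteq\sD$.

We call a bounded measurable function $\omega\ge0$ on $\sD$ {\em thin} if, for every $s\in(1,2)$,
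\begin{equation}\label{e4}
\|\omega_\eps x\|_{L^2}\le C_s\,\eps^{1/s-1/2}\|x\|_s\qquad(0<\eps<1,\ x\in l^1(\sZ)).
\end{equation}
A set is thin if its characteristic function is. Finite unions and complex conjugates of thin sets are thin. So are the sets $\{\omega>\eta\}$ with $\omega$ thin and $\eta>0$, and the disk $\{|z|<1/2\}$.

\begin{lemma}\label{l4}
Let $\omega$ be a thin function and $\Lambda$ a thin set.

\noindent $(a)$ For every $\sigma\in(0,1)$ and all arcs $I$, one has $\int_I\omega_\eps^2\,|dt|\le C_\sigma\,\eps\,(|I|/\eps)^\sigma$.

\noindent $(b)$ If $0<\theta\le1$ and $1<r<\infty$, then $\int_\sD\omega^\theta\eps\,|x|^r\,dm\le C\|x\|_{L^r}^r$ for $x\in H^r$.

\noindent $(c)$ If $0\le\theta\le1$ and $(1+\theta)/2>1/p$, then $\|\omega^\theta\eps^{1/q}x\|_{p,2}\le C\|x\|_p$ for $x\in l^p$.

\noindent $(d)$ For every $\sigma\in(0,1)$, the integral operator on $(\Lambda,dm)$ with kernel $\varrho(z,w)^\sigma$ is bounded on every space $Z_{u,v}(\Lambda)$.
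\end{lemma}
\proof $(a)$ Let $t_I$ be the midpoint of $I$, let $n:=\max(1,\lfloor1/|I|\rfloor)$, and put $x:=n^{-1}\sum_{j=0}^{n-1}(t/t_I)^j$. Then $|x|\ge1/2$ on $I$ and $\|x\|_s\le C|I|^{1-1/s}$. Apply (\ref{e4}) with $2-2/s=\sigma$.

$(b)$ H\"older's inequality and $(a)$ with $\sigma=1/2$ give
\[
\int_I\omega_\eps^\theta\,|dt|\le C|I|\,(\eps/|I|)^{\theta/4}.
\]
Integrating against $d\eps/\eps$ over $\eps<|I|$, we see that $\omega^\theta\eps\,dm$ is a Carleson measure. The claim is Carleson's embedding theorem.

$(c)$ Choose $s_0\in(1,2)$ so close to $1$ that $1/s:=1/2+\theta(1/s_0-1/2)$ exceeds $1/p$. Stein's interpolation theorem, applied between (\ref{e4}) for $s_0$ and Parseval's identity, gives $\|\omega_\eps^\theta x\|_{L^2}\le C\eps^{1/s-1/2}\|x\|_s$. Apply this to the sequence $((1-\eps)^nx_n)$ and substitute $y=1/\eps$. Since $\eps(1-\eps)^{ns}\le(y+n)^{-1}$, we obtain
\begin{align*}
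\|\omega^\theta\eps^{1/q}x\|_{p,2}^p&\le C\int_0^1\Big(\eps\sum_{n\ge0}(1-\eps)^{ns}|x_n|^s\Big)^{p/s}\frac{d\eps}{\eps^2}\\
&\le C\int_1^\infty\Big(\sum_{n\ge0}\frac{|x_n|^s}{y+n}\Big)^{p/s}dy.
\end{align*}
Hilbert's inequality with exponent $p/s>1$ bounds this by $C\|x\|_p^p$.

$(d)$ Let $z=(1-\eps)t$, $w=(1-\eps')t'$ and $D:=\eps+\eps'$. Then $\varrho(z,w)\le C\eps\eps'(D+|t-t'|)^{-2}$. Split $\sT$ into the arc $|t-t'|<D$ and the sets where $|t-t'|$ is comparable to $2^jD$. Using $(a)$ with exponent $\sigma/2$, we get
\begin{align*}
\int_{\{t':\,w\in\Lambda\}}\varrho(z,w)^\sigma\,\frac{|dt'|}{\eps'}
&\le C\Big(\frac{\eps\eps'}{D^2}\Big)^\sigma\sum_{j\ge0}2^{-2j\sigma}\Big(\frac{2^jD}{\eps'}\Big)^{\sigma/2}\\
&\le C\Big(\frac{\eps\eps'}{D^2}\Big)^{\sigma/2}.
\end{align*}
The same holds with $z$ and $w$ interchanged. By Schur's test, the last expression bounds the norm of the operator between the $L^v$-spaces on the two circles. It is an integrable function of $\log(\eps/\eps')$, so Young's inequality finishes the proof. \qed

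For a thin set $\Lambda$ we attach the space $Z_{p,2}(\Lambda)_N$ to $l^p_N$ and the space $Z_{q,q}(\Lambda)_N$ to $H^q_N$. In both cases we call it $Z$. Define $V_\Lambda:X\to Z$ and $W_\Lambda:Z\to X$ by
\[
(V_\Lambda x)(z):=\chi_\Lambda(z)\,\eps_z^{1/q}x(z),\qquad W_\Lambda f:=\int_\Lambda\eps_w^{1/p}k_wf(w)\,dm(w).
\]
The operator $V_\Lambda$ is bounded by parts $(b)$ and $(c)$ of Lemma \ref{l4}. So is $W_\Lambda$, which is the transpose of the operator $V_\Lambda$ formed with $p$ and $q$ interchanged.

\step{Step 4: Approximation of Hankel operators.} We call a linear map $X\to X$, $X\to Z$, $Z\to X$ or $Z\to Z$ {\em admissible} if it is defined and bounded for both choices of $X$, and if the two versions agree on the intersection of their domains. Products of admissible maps are admissible. The admissible maps $X\to X$ form a Banach algebra $\cB$ under the larger of the two norms.

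Let $\cJ_l$ be the closure in $\cB$ of the set of all products $W_\Lambda\Gamma$, and $\cJ_r$ the closure of the set of all products $\Gamma'V_\Lambda$. Here $\Lambda$ is thin and $\Gamma,\Gamma'$ are admissible. Both forms are preserved when $\Lambda$ is enlarged. Therefore $\cJ_l$ is a closed right ideal and $\cJ_r$ is a closed left ideal of $\cB$.

\begin{lemma}\label{l5}
The set $\cJ_l\cap\cJ_r$ contains all finite matrices and all operators $H(a)$ with $a\in(RQC_p)_{N\times N}$.
\end{lemma}
\proof We may work entry by entry, so let $N=1$. Take first $\Lambda=\{|z|<1/2\}$. By rotation invariance, $W_\Lambda(\eps_w^{-1/p}\bar w^j)$ is a non-zero multiple of the $j$th unit vector. Likewise, $\int_\Lambda\eps_z^{-1/q}\bar z^jV_\Lambda x\,dm$ is a non-zero multiple of $x_j$. Hence $\cJ_l\cap\cJ_r$ contains the finite matrices. It therefore contains every element of $\cB$ which is compact on both spaces.

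Next let $a\in R\cap M^p$, and put $a_+(z):=\sum_{n\ge0}a_nz^n$ and $c(z):=\pi^{-1}|z|\,\eps_za_+'(\bar z)$. Cauchy's formula for the derivative gives
\[
|c_\eps(t)|\le C\int_{-\pi}^\pi\frac{\eps}{\eps^2+h^2}\,|(\Delta_ha)(\bar t)|\,dh.
\]
By Minkowski's inequality and (\ref{e2}), the function $\omega:=|c|$ is thin. Integration in polar coordinates shows that
\begin{equation}\label{e5}
\langle H(a)x,y\rangle=\int_\sD c(z)\,\eps_z^{1/q}x(z)\,\eps_z^{1/p}y(z)\,dm(z)
\end{equation}
for polynomials $x$ and $y$.

Let $\eta>0$ and $\Lambda:=\{\omega>\eta\}$. The part of (\ref{e5}) over $\Lambda$ is the bilinear form of $W_\Lambda cV_\Lambda$, which lies in $\cJ_l\cap\cJ_r$. To estimate the remainder $E$, choose $\theta_1,\theta_2\ge0$ with
\[
(1+\theta_1)/2>1/p,\qquad(1+\theta_2)/2>1/q,\qquad0<\theta:=\theta_1+\theta_2<1.
\]
This is possible because one of the numbers $1/p$, $1/q$ is at most $1/2$. Then
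\[
|\langle Ex,y\rangle|\le\eta^{1-\theta}\int_\sD\big(\omega^{\theta_1}\eps^{1/q}|x|\big)\big(\omega^{\theta_2}\eps^{1/p}|y|\big)\,dm.
\]
The integral is at most $C\|x\|_p\|y\|_q$ by Lemma \ref{l4} $(c)$ and the duality of $Z_{p,2}$ and $Z_{q,2}$. It is also at most $C\|x\|_{L^q}\|y\|_{L^p}$ by Lemma \ref{l4} $(b)$ and H\"older's inequality. So $\|E\|_\cB\le C\eta^{1-\theta}$, and $H(a)\in\cJ_l\cap\cJ_r$.

Now let $d\in QC_p$. The operators $H(d)-P_nH(d)P_n$ tend to zero in norm on $l^p$ and, being symmetric, on $l^q$. By interpolation they tend to zero on $l^2=H^2$. They are uniformly bounded on each $H^r$, so a second interpolation shows that $H(d)$ is compact on $H^q$. By (\ref{e1}), for $a\in R\cap M^p$,
\[
H(ad)=H(a)T(\tilde d)+T(a)H(d)=T(d)H(a)+H(d)T(\tilde a).
\]
The first representation shows that $H(ad)\in\cJ_l$, and the second that $H(ad)\in\cJ_r$. Sums of such products $ad$ are dense in $RQC_p$, and the lemma follows. \qed

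\step{Step 5: Transfer of invertibility.} Let $A=T(a)+H(b)+F$, with $a,b$ as in the theorem, $a^{-1}\in M^p_{N\times N}$, and $F$ a finite matrix. Suppose that $A$ is invertible on one of the two spaces, which we call $X$. We claim that it is invertible on the other one.

Put $B:=T(a^{-1})\in\cB$. By (\ref{e1}) and Lemma \ref{l5},
\begin{align*}
I-AB&=H(a)H(\tilde a^{-1})-(H(b)+F)B\in\cJ_l,\\
I-BA&=H(a^{-1})H(\tilde a)-B(H(b)+F)\in\cJ_r.
\end{align*}
Write $I-AB=W_\Lambda\Gamma_0+E$ with $\|E\|_\cB<1$, and multiply on the right by $(I-E)^{-1}$. Treat $I-BA$ in the same way from the left. This yields operators $B_1,B_2\in\cB$ and admissible maps $\Gamma,\Gamma'$ such that
\[
AB_1=I-W_\Lambda\Gamma,\qquad B_2A=I-\Gamma'V_\Lambda.
\]
After enlarging the thin sets we may assume that they coincide and that $\Lambda=\overline\Lambda$, the bar denoting complex conjugation. On $X$ we have $A^{-1}=B_1+A^{-1}W_\Lambda\Gamma$ and $A^{-1}=B_2+\Gamma'V_\Lambda A^{-1}$. Hence
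\begin{equation}\label{e6}
A^{-1}=B_1+B_2W_\Lambda\Gamma+\Gamma'\,(V_\Lambda A^{-1}W_\Lambda)\,\Gamma.
\end{equation}

On functions with compact support in $\sD$, which are dense in $Z$, the operator $V_\Lambda A^{-1}W_\Lambda$ acts as the integral operator on $(\Lambda,dm)$ with kernel $g(z,w)$. This integral operator is admissible by Lemma \ref{l3} and Lemma \ref{l4} $(d)$. So the right-hand side of (\ref{e6}) defines an element $S\in\cB$. The identities $AS=SA=I$ hold on $l^p_N\cap H^q_N$, which is dense in both spaces. This proves the claim.

\step{Step 6: From invertibility to the Fredholm property.} Suppose that $a^{-1}\in M^p_{N\times N}$ and that $A=T(a)+H(b)$ is Fredholm of index $\kappa$ on one of the spaces. Put $d:={\rm diag}(t^{|\kappa|},1,\ldots,1)$ and
\[
A_1:=\begin{cases}AT(d)=T(ad)+H(b\tilde d)&\mbox{if }\kappa\ge0,\\ T(\tilde d)A=T(\tilde da)+H(\tilde db)&\mbox{if }\kappa<0.\end{cases}
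\]
Then $A_1$ has index zero on that space, so $A_1+F$ is invertible there for some $F$ of finite rank. Replacing $F$ by $P_nFP_n$ with $n$ large, we may take $F$ to be a finite matrix. By Step 5, $A_1+F$ is invertible on the other space too. Thus $A$ is Fredholm of index $\kappa$ on both. Together with Step 1, this proves $(a)$.

Finally, the kernel of $A$ on the smaller space is contained in its kernel on the larger space. For the transposed operator on the dual spaces the inclusion goes the other way. Since the indices agree, both inclusions are equalities. This proves $(b)$. \qed

\section{Classes of generating functions}\label{s3}
A partition of $\sT$, up to a null set, into arcs $I_j$ is a {\em Littlewood--Paley partition} if
\[
\Big\|\Big(\sum_j|L(\chi_{I_j})x|^2\Big)^{1/2}\Big\|_s\asymp\|x\|_s\qquad\mbox{for every }s\in(1,\infty).
\]
Here the square function is formed entrywise. Examples are finite partitions, dyadic partitions which accumulate at finitely many points, and their lacunary refinements of any finite order; see \cite{EG,SS}. A {\em Marcinkiewicz multiplier} is a bounded function whose variations on the arcs of such a partition are uniformly bounded. By the Marcinkiewicz theorem, these functions belong to $M^p$ for every $p$.

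\begin{prop}\label{p6}
A function $a\in L^\infty$ belongs to $R$ in each of the following cases.

\noindent $(a)$ It is a Marcinkiewicz multiplier.

\noindent $(b)$ Its Fourier coefficients satisfy $a_n=O(1/|n|)$.

\noindent $(c)$ For every Muckenhoupt $A_2$ weight $w$ on $\sZ$, the operator $L(a)$ is bounded on the space with norm $(\sum|x_n|^2w_n)^{1/2}$, with a bound depending only on the $A_2$ constant of $w$.
\end{prop}
In case $(c)$, $a$ is in every $M^p$ by Rubio de Francia's extrapolation theorem. Thus $RQC_p$ contains all functions in $(a)$ and $(c)$, all multipliers in $(b)$, and the algebra $PC_p$.

\medskip
\proof Fix $s\in(1,2)$ and let $s'$ be its conjugate exponent.

In cases $(a)$ and $(b)$ there is a Littlewood--Paley partition such that
\[
\int_{I_j}|\Delta_ha|^2\,|dt|\le C|h|\qquad\mbox{for all }j.
\]
In case $(b)$, take the single arc $\sT$ and use Parseval's identity. In case $(a)$, the points $t\in I_j$ with $te^{ih}\notin I_j$ have measure at most $|h|$, and the integral of $|\Delta_ha|$ over the other points is at most $|h|$ times the variation of $a$ on $I_j$.

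Put $1/r:=1/s-1/2$ and $x^{(j)}:=L(\chi_{I_j})x$. Since $r>2$ and $a$ is bounded, $\|\chi_{I_j}\Delta_ha\|_{L^r}\le C|h|^{1/r}$. The inequalities of H\"older and Hausdorff--Young give
\[
\|(\Delta_ha)x\|_{L^2}^2\le C|h|^{2/r}\sum_j\|x^{(j)}\|_{L^{s'}}^2\le C|h|^{2/r}\sum_j\|x^{(j)}\|_s^2.
\]
As $s<2$, the last sum is at most $C\|x\|_s^2$ by Minkowski's inequality and the Littlewood--Paley property. This is (\ref{e2}).

For $(c)$, let $I,J\subset\sZ$ be intervals of length $n$ at distance at least $n$. Let $x$ be supported in $J$, with $\|x\|_2=1$, and let $0<\beta<1$. Denote the Hardy--Littlewood maximal operator by $M$. For a non-empty set $F\subseteq I$, the weight $w:=(M\chi_F)^\beta$ has an $A_2$ constant bounded in terms of $\beta$, by the Coifman--Rochberg theorem. It equals $1$ on $F$ and is at most $(|F|/n)^\beta$ on $J$. Hence
\[
\sum_{k\in F}|(L(a)x)_k|^2\le C(|F|/n)^\beta.
\]
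So the $m$th largest of the numbers $|(L(a)x)_k|^2$, $k\in I$, is at most $Cm^{\beta-1}n^{-\beta}$. Choose $\beta$ with $(1-\beta)s'<2$ and sum over $m\le n$. It follows that the block $I\times J$ of $L(a)$ has norm at most $Cn^{1/s'-1/2}$ from $l^2$ to $l^{s'}$.

The matrix of $L(\Delta_ha)$ has the entries $(e^{i(j-k)h}-1)a_{j-k}$. Partition the set $\{|j-k|\ge2\}$ into squares $I\times J$, where $I$ and $J$ are disjoint non-adjacent dyadic intervals of equal length $n$ whose parents are equal or adjacent. Each interval has at most three partners. On such a square, with $j_0\in I$,
\[
e^{i(j-k)h}-1=(e^{i(j-j_0)h}-1)\,e^{i(j_0-k)h}+(e^{i(j_0-k)h}-1).
\]
So this factor multiplies the bound for the block by at most $C\min(1,n|h|)$. The norm of $L(\Delta_ha)$ from $l^2(\sZ)$ to $l^{s'}(\sZ)$ is therefore at most
\[
C\sum_{n=1,2,4,\ldots}\min(1,n|h|)\,n^{1/s'-1/2}\le C|h|^{1/s-1/2}.
\]
The entries with $|j-k|=1$ obey the same bound. Duality gives (\ref{e2}). \qed

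For Marcinkiewicz multipliers the condition on $a^{-1}$ in Theorem \ref{t1} is automatic.

\begin{coro}\label{c7}
Let the entries of $a$ and $b$ be Marcinkiewicz multipliers for a common Littlewood--Paley partition. Then $T(a)+H(b)$ is Fredholm on $l^p_N$ if and only if it is Fredholm on $H^q_N$, and the defect numbers agree. In particular, its spectra on the two spaces coincide, and so do its essential spectra.
\end{coro}
\proof If the operator is Fredholm on $H^q_N$, then $a^{-1}$ is bounded by Step 1 of Section \ref{s2}. Hence its entries are Marcinkiewicz multipliers, and Theorem \ref{t1} applies. For the spectra, replace $a$ by $a-\lambda I$. \qed

\section{The index of Toeplitz operators}\label{s4}
We recall the scalar theory on $H^q$; see \cite{Sim,HMW} and \cite[Chapter 5]{BS}. Let $a^{\pm1}\in L^\infty$. Then $T(a)$ is Fredholm of index $-\kappa$ on $H^q$ if and only if
\begin{equation}\label{e7}
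a=a_-t^\kappa a_+,\qquad a_+,\,1/\tilde a_-\in H^p,\qquad 1/a_+,\,\tilde a_-\in H^q,
\end{equation}
with a factor $a_+$ satisfying the Muckenhoupt condition
\begin{equation}\label{e8}
\sup_I\frac1{|I|}\,\|1/a_+\|_{L^q(I)}\,\|a_+\|_{L^p(I)}<\infty,
\end{equation}
where $I$ runs through all arcs. Theorem \ref{t1} carries this over to $l^p$.

\begin{theo}\label{t8}
Let $a\in RQC_p$. Then $T(a)$ is Fredholm on $l^p$ if and only if $a^{-1}\in M^p$ and $a$ has a factorization {\rm(\ref{e7})} satisfying {\rm(\ref{e8})}. In that case its index is $-\kappa$.
\end{theo}
For one singular point of Mikhlin type the criterion can be read off from the argument of $a$. Let $a(e^{i\theta})=e^{u(\theta)+iv(\theta)}$ for $0<\theta<2\pi$, where $u$ and $v$ are bounded real $C^1$-functions with derivatives $O(1/\sin(\theta/2))$. For $0<\theta\le\pi$ put $j(\theta):=(v(2\pi-\theta)-v(\theta))/(2\pi)$ and
\[
j_+:=\lim_{\lambda\to\infty}\ \sup_{0<\theta\le\pi/\lambda}\ \frac1{\log\lambda}\int_\theta^{\lambda\theta}j(s)\,\frac{ds}s.
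\]
Define $j_-$ in the same way with the infimum. The limits exist by subadditivity.

\begin{coro}\label{c9}
For such a function $a$, the operator $T(a)$ is Fredholm on $l^p$ if and only if there is an integer $\kappa$ with
\[
\kappa-1/p<j_-\le j_+<\kappa+1/q.
\]
The index is then $-\kappa$.
\end{coro}
\proof Both $a$ and $a^{-1}$ are Marcinkiewicz multipliers. Multiplication by $t^{-\kappa}$ lowers $j_\pm$ by $\kappa$, so it suffices to characterize index zero. Put $a_+:=\exp P(u+iv)$ and $a_-:=\exp Q(u+iv)$. These functions and their inverses extend continuously to $\sT\setminus\{1\}$ from the inside and the outside, respectively.

Any factorization $a=b_-b_+$ of the type (\ref{e7}) agrees with this one up to a constant. Indeed, $f:=b_+/a_+=a_-/b_-$ and $1/f$ continue analytically across $\sT\setminus\{1\}$. Near $\sT$ they are bounded by a power of $|1-|z||^{-1}$. So the point $1$ is at worst a pole, and $f$ is a rational function without zeros or poles elsewhere on the sphere. Hence $f$ is constant.

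Split the conjugate function integral of $v$ at $|s|=2|\theta|$. The inner part is bounded, by the assumptions on $v$. In the outer part the kernel $\cot((\theta-s)/2)$ may be replaced by $-2/s$, up to a bounded error. This gives
\[
|a_+(e^{i\theta})|^{-1}\asymp w(\theta):=\exp\int_{|\theta|}^\pi j(s)\,\frac{ds}s,\qquad0<|\theta|\le\pi.
\]
Since $j$ is bounded, $w(2\theta)\asymp w(\theta)$. So (\ref{e8}) is equivalent to the two estimates
\[
\int_0^rw^q\,d\theta\le Cr\,w(r)^q,\qquad\int_0^rw^{-p}\,d\theta\le Cr\,w(r)^{-p}.
\]
The first one clearly holds if $j_+<1/q$. Conversely, it says that $F(r):=\int_0^rw^q$ satisfies $F\le CrF'$, whence $F(r/\lambda)\le\lambda^{-1/C}F(r)$. Since $F(r)\asymp rw(r)^q$, this forces $j_+<1/q$. In the same way, the second estimate is equivalent to $j_->-1/p$. When both hold, the outer functions $a_+^{\pm1}$ and $\tilde a_-^{\pm1}$ lie in the spaces required in (\ref{e7}). \qed

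\section{The general case}\label{s5}
If $u\in M^p$ is real-valued, then $a=e^u$ is invertible in $M^p$. Moreover, $T(a)$ is invertible on every $H^r$, because $|a_+|$ is a constant multiple of $a^{1/2}$. The next theorem therefore shows that the hypothesis on $a$ in Theorem \ref{t1} cannot be dropped. It also shows that neither Gohberg's criterion for continuous generating functions nor the Brown--Halmos theorem on sectorial ones extends to $l^p$, even when $L(a)$ is assumed to be invertible.

\begin{theo}\label{t10}
Let $p\ne2$. Each of the following two classes contains a real-valued function $u$, smooth on $\sT\setminus\{1\}$, for which $T(e^u)$ is not Fredholm on $l^p$:
\[
(a)\quad C(\sT)\cap M^p,\qquad\qquad(b)\quad\bigcap_{1<r<\infty}M^r.
\]
\end{theo}
By transposition we may assume that $p>2$. The proof has four steps. We use Laurent operators on $l^p(\sZ^d)$ with generating functions on $\sT^d$, in the same notation.

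\step{Step 1: A jump.} Let $v(e^{i\theta}):=\theta$ for $0<\theta<2\pi$. The operator $T(e^{i\gamma v})$ depends continuously on $\gamma$. It is the identity for $\gamma=0$ and the shift for $\gamma=1$. Fix the smallest $\gamma>0$ for which it is not invertible on $l^p$. Being a limit of invertible operators, it is then not bounded below.

The Fej\'er means of $v$ are real, and their multiplier norms do not exceed those of $v$. Their Laurent operators, and hence the exponentials of these, converge strongly. So for every $k\ge1$ there are a Fej\'er mean $v_k$ and a finitely supported unit vector $y_k\in l^p$ with
\begin{equation}\label{e9}
\|T(e^{i\gamma v_k})y_k\|_p<1/k.
\end{equation}

\step{Step 2: Real multipliers with imaginary approximate eigenvalues.}

\begin{lemma}\label{l11}
For every $\eta>0$ there are $d\ge1$, a real function $\beta\in C^\infty(\sT^d)$ and a finitely supported unit vector $x\in l^p(\sZ^d)$ such that $\|L(\beta)x-i\gamma x\|_p<\eta$. One can require in addition either of the following:

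\noindent $(a)$ $\|\beta\|_{L^\infty}<\eta$ and $\|\beta\|_{M_p}\le3\gamma$;

\noindent $(b)$ the $l^1$-norm of the Fourier coefficients of $\beta$ is bounded independently of $\eta$.
\end{lemma}
\proof Let $B:=L(i(t+t^{-1}))$. For a unit vector $f\in l^p(\sZ)$ put
\[
\zeta(f):=\sum_n(Bf)_n\,\overline{f_n}\,|f_n|^{p-2}.
\]
This depends continuously on $f$. If $f_n=i^ng_n$ with $g_n\ge0$, then $\zeta(f)=\sum(g_{n-1}-g_{n+1})g_n^{p-1}$ is real. It is a positive multiple of $2^{p-1}-2>0$ if $g$ is proportional to $(\ldots,0,1,2,0,\ldots)$. By continuity, $\zeta(f)>0$ for some $f$ without zero entries. In particular, $h:=\sup_f{\rm Re}\,\zeta(f)>0$.

Let $m:=d^{-1}\sum_{j=1}^d(t_j+t_j^{-1})$. Let $f$ be any unit vector without zero entries, and put $x:=f^{\otimes d}$. At the point $(n_1,\ldots,n_d)$, the vector $L(im)x$ equals $x$ times the average of the numbers $(Bf)_{n_j}/f_{n_j}$. Under the probability measure $|x|^p$ these are independent and identically distributed, with mean $\zeta(f)$ and finite $p$th moment. The law of large numbers in $L^p$ gives
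\begin{equation}\label{e10}
\|L(im)x-\zeta(f)x\|_p\to0\qquad\mbox{as }d\to\infty.
\end{equation}
For $(b)$, choose $f$ with $\zeta(f)>0$ and put $\beta:=-\gamma m/\zeta(f)$.

For $(a)$, note that $-B$ is isometrically similar to $B$, through multiplication by $(-1)^n$. The Lumer--Phillips theorem gives $\|e^{\pm sB}\|\le e^{sh}$ for $s>0$. Taking tensor products, we get $\|e^{\pm ism}\|_{M_p}\le e^{sh}$ for all $d$. Fix a large $s$, and choose $f$ without zero entries such that $\zeta:=\zeta(f)$ satisfies ${\rm Re}\,\zeta>h-1/(4s)$. Put
\[
\mu:=i\gamma e^{-s\zeta},\qquad\beta:=\mu e^{ism}+\bar\mu e^{-ism}.
\]
Then $\beta$ is real, $\|\beta\|_{M_p}\le2e^{1/4}\gamma\le3\gamma$, and $\|\beta\|_{L^\infty}\le3\gamma e^{-sh}$. Since $\|L(im)\|\le2$, it follows from (\ref{e10}) that
\[
\|L(\beta)x-(i\gamma+\bar\mu e^{-s\zeta})x\|_p\to0\qquad\mbox{as }d\to\infty.
\]
Here $|\bar\mu e^{-s\zeta}|\le2\gamma e^{-2sh}$, which is small for large $s$. In both cases we finish by approximating $x$ with a finitely supported unit vector. \qed

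\step{Step 3: Gluing multipliers.} Fix a real function $\psi\in C_c^\infty(1,2)$ which equals $1$ on some interval. For integers $L_k\ge1$ with $L_{k+1}\ge2L_k$, put $\psi_k(e^{i\theta}):=\psi(L_k\theta)$, $|\theta|\le\pi$. These functions have disjoint supports.

\begin{lemma}\label{l12}
Let $r>2$, and let $b_k\in C^\infty(\sT)$ satisfy $\sup_k\|b_k\|_{M_r}<\infty$. Suppose that the Fourier coefficients of $u_k:=\psi_kb_k$ satisfy
\begin{equation}\label{e11}
\sum_{|n|>L_{k+1}}|(u_k)_n|\le2^{-k}.
\end{equation}
Then $u:=\sum_ku_k\in M^r$.
\end{lemma}
\proof It suffices to bound the finite partial sums of $\sum L(u_k)$ uniformly. Let $x$ be finitely supported, and put $z_k:=L(u_k)x$ and $Y:=\sup_k|z_k|$. Interpolation between the exponents $2$ and $\infty$ gives $\sum_k\|L(\psi_k)x\|_r^r\le C\|x\|_r^r$. Hence $\|Y\|_r\le C\|x\|_r$.

Let $I\subset\sZ$ be an interval and $n\in I$. Let $j$ be the largest index with $L_j\le|I|$, with $j=0$ if there is none. We estimate the mean oscillation of $\sum z_k$ on $I$ in three parts.

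For $k<j$, split $x$ into its parts inside and outside the tripled interval $3I$. The sum $\sum_{k<j}u_k$ is uniformly bounded. So the $l^2$-estimate shows that the inner part contributes at most $C(M|x|^2)(n)^{1/2}$ to the mean over $I$. The outer part involves only coefficients $(u_k)_\nu$ with $|\nu|>L_{k+1}$. By (\ref{e11}), it is dominated on $I$ by the convolution $\kappa*|x|$, where $\kappa\ge0$ is a fixed sequence with $\|\kappa\|_1\le1$.

The term $k=j$ contributes at most $(MY)(n)$.

For $k>j$, the function $z_k(e^{i\theta})$ vanishes outside $1\le L_k\theta\le2$. So the sequence $z_k$ is reproduced by convolution with $L_k^{-1}\phi(\cdot/L_k)$, where $\phi$ is a fixed Schwartz function. Its oscillation on $I$ is therefore at most $C|I|L_k^{-1}(MY)(n)$. These bounds sum to at most $C(MY)(n)$.

Thus the sharp maximal function of $\sum z_k$ is at most
\[
C\big((M|x|^2)^{1/2}+M(\kappa*|x|)+MY\big).
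\]
Since $r>2$, the Fefferman--Stein inequality and the maximal theorem give $\|\sum z_k\|_r\le C\|x\|_r$. \qed

\step{Step 4: The construction.} Take $d_k$, $\beta_k$ and $x_k$ from Lemma \ref{l11} with $\eta=1/k$, using the alternative that corresponds to the class under consideration. Put $g_k:=\beta_k\otimes v_k$, a real smooth function on $\sT^{d_k+1}$. The $g_k$ are bounded in $M^p$. In case $(a)$ they tend to zero uniformly, and in case $(b)$ they are bounded in every $M^r$.

The operators $L(g_k)$ and $I\otimes L(i\gamma v_k)$ commute and are uniformly bounded. On $x_k\otimes y_k$ they differ by $O(1/k)$, and hence so do their exponentials. Let $P'$ be the projection onto the sequences whose last index is non-negative. By (\ref{e9}),
\begin{equation}\label{e12}
\|P'L(e^{g_k})(x_k\otimes y_k)\|_p\le C/k.
\end{equation}

We now choose the $L_k$ inductively. Suppose that $L_k$ is given, and write $d=d_k$. Choose a smooth function $w_k$ on $\sT$, supported where $\psi_k=1$, whose coefficient sequence satisfies $\|w_k\|_p=1$ and $\|w_k\|_\infty<1/k$. A sufficiently narrow bump will do. For an even integer $K$ and $f\in l^1(\sZ^{d+2})$, put
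\[
(\pi_Kf)(t):=t^{K^{d+1}/2}f(t,t^K,\ldots,t^{K^{d+1}}).
\]
If $f$ is finitely supported and $K$ is large, then $\pi_K$ merely rearranges the entries of $f$. An entry goes to a non-negative position exactly when its last index is non-negative. Since $\pi_K$ is a contraction for the $l^1$-norm, it follows for every $f\in l^1(\sZ^{d+2})$ that, as $K\to\infty$,
\[
\|P\pi_Kf\|_p\to\|P'f\|_p,\quad\|Q\pi_Kf\|_p\to\|(I-P')f\|_p,\quad\|\pi_Kf\|_\infty\to\|f\|_\infty.
\]
Set
\[
\xi_k:=\pi_K(w_k\otimes x_k\otimes y_k),\qquad b_k(t):=g_k(t^K,\ldots,t^{K^{d+1}}).
\]
Then $L(e^{b_k})\xi_k=\pi_K\big(w_k\otimes L(e^{g_k})(x_k\otimes y_k)\big)$. In view of (\ref{e12}), we can fix $K$ so large that
\begin{equation}\label{e13}
\begin{gathered}
1/2<\|P\xi_k\|_p<2,\qquad\|Q\xi_k\|_p<1/k,\qquad\|\xi_k\|_\infty<1/k,\\
\|PL(e^{b_k})\xi_k\|_p\le2C/k.
\end{gathered}
\end{equation}
Finally, choose $L_{k+1}\ge2L_k$ so that (\ref{e11}) holds.

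By de Leeuw's homomorphism theorem \cite{EG}, $\|b_k\|_{M_r}\le\|g_k\|_{M_r}$ for every $r$. So Lemma \ref{l12} applies to the real function $u:=\sum\psi_kb_k$, which is smooth on $\sT\setminus\{1\}$. In case $(a)$, $u$ belongs to $M^p$, and it is continuous at $1$ because $b_k\to0$ uniformly. In case $(b)$, it belongs to $M^r$ for all $r>2$, and hence for all $r$.

The function $\xi_k$ vanishes outside the support of $w_k$, and $u=b_k$ on that support. Therefore $L(e^u)\xi_k=L(e^{b_k})\xi_k$, and (\ref{e13}) gives
\[
\|T(e^u)P\xi_k\|_p\le2C/k+\|e^u\|_{M_p}/k\to0.
\]
The vectors $P\xi_k$ tend weakly to zero, and their norms exceed $1/2$. So $T(e^u)$ is not Fredholm on $l^p$, and Theorem \ref{t10} is proved. \qed

We have not determined the largest class of multipliers for which Theorem \ref{t1} holds. We also do not know whether Corollary \ref{c2} extends to norm limits of sums of products.

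\end{document}
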